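\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\LL{{\mathcal L}}
\def\K{{\mathcal K}}
\def\FF{{\mathcal F}}
\def\XX{{\mathcal X}}
\def\CC{{\mathcal C}}
\def\s{{\mathcal S}}
\def\Y{{\mathfrak Y}}
\def\x{{\bf x}}
\def\Frac{{\rm Frac}}

\title{Graph LP algebras via unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lam and Pylyavskyy showed that the seeds of the Laurent phenomenon algebra of a directed graph are indexed by maximal nested collections. We give a short proof of their theorem, exchange relations included, by treating the cluster variables as primes of a polynomial ring. The proof also applies to graphs with edge weights.
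\end{abstract}
\maketitle

\section{Introduction}
Laurent phenomenon algebras (LP algebras), due to Lam and Pylyavskyy \cite{LP1}, extend the cluster algebras of Fomin and Zelevinsky \cite{FZ} by admitting irreducible exchange polynomials with any number of terms. In \cite{LP2}, Lam and Pylyavskyy attached an LP algebra to every directed graph and determined all of its seeds. The answer is governed by the nested complexes of \cite{CD,FS,Pos,Zel}, and it underlies later work on bases and positivity \cite{DTW,Gl,GP}.

The proof in \cite{LP2} follows each exchange polynomial through each mutation. It uses the Laurent phenomenon, a theorem on commuting mutations, and a long case analysis. The purpose of this article is to give a proof that uses none of these, and in which no mutated exchange polynomial has to be computed.

We begin with the statement, largely in the notation of \cite{LP2}.

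\subsection{Nested collections}
Fix a directed graph $\Gamma$ on $[n]=\{1,\ldots,n\}$ without loops or multiple edges. Subsets of $[n]$ are regarded as induced subgraphs, and {\it component} always means strongly connected component. We abbreviate $U\cup\{i\}$ to $Ui$. The component of $Ui$ containing $i$ is denoted $U\oplus i$, and its complement in $Ui$ is denoted $U\ominus i$.

A collection $\s$ of non-empty strongly connected sets is {\it nested} if
\begin{enumerate}
\item[(N1)] any two members are disjoint or comparable under inclusion, and
\item[(N2)] any pairwise disjoint members are the components of their union.
\end{enumerate}
The union $S$ of all members is the {\it support} of $\s$. We call $\s$ {\it maximal} if no larger nested collection has the same support. For $i\in S$ the members containing $i$ form a chain, whose smallest element we call $S_i$. When $\s$ is maximal, $i\mapsto S_i$ is a bijection $S\to\s$ (Lemma \ref{lem:words}). We then write $i\in S^{\max}$ if the chain consists of $S_i$ alone, and otherwise we define $i^+$ by letting $S_{i^+}$ be its second smallest element.

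A face of the {\it extended nested complex} consists of a nested collection together with a set of vertices of $\Gamma$ outside its support. These vertices, which account for the initial cluster variables, are implicit in \cite{LP2} and explicit in \cite{DMW}.

\subsection{Acyclic functions and paths}
Let $R=\Z[A_1,\ldots,A_n]$ and $\FF=\Frac(R[X_1,\ldots,X_n])$, where the $A_i$ and $X_i$ are indeterminates. Other coefficient rings are treated in Section \ref{sec:coeff}.

A {\it function on} $I\subset[n]$ chooses for each $i\in I$ either an edge $i\to j$ of $\Gamma$, with weight $X_j/X_i$, or no edge, with weight $A_i/X_i$. Here $j$ need not lie in $I$. The weight of a function is the product of the weights of its choices, and the function is {\it acyclic} if the chosen edges contain no directed cycle. Let $Y_I$ be the total weight of the acyclic functions on $I$. Thus $Y_\emptyset=1$, and $Y_i:=Y_{\{i\}}$ satisfies
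\begin{equation}\label{E:initial}
X_iY_i=A_i+\sum_{i\to j}X_j.
\end{equation}
We also put
$$P_U^{i,j}=\sum_p Y_{U-p},$$
where $p$ runs over the simple directed paths from $i$ to $j$ whose intermediate vertices lie in $U$. For $i=j$ only the trivial path is counted. Note that $P_U^{i,j}$ does not change if $i$ or $j$ is added to $U$.

\subsection{Graph LP algebras}
Let $t_\Gamma$ be the seed with cluster $\{X_1,\ldots,X_n\}$ whose exchange polynomials are the right hand sides of \eqref{E:initial}. For a maximal nested collection $\s$ with support $S$, set
$$\x_\s=\{X_i\mid i\notin S\}\cup\{Y_I\mid I\in\s\}.$$

\begin{theorem}[{\cite[Theorems 1.1 and 5.1]{LP2}}]\label{thm:main}
The seed $t_\Gamma$ generates a normalized LP algebra $\A_\Gamma$ with the following properties.
\begin{enumerate}
\item Its seeds $t_\s$ are in bijection with the maximal nested collections $\s$, and $t_\s$ has cluster $\x_\s$.
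\item Its cluster variables are the $X_i$ and the $Y_I$ for non-empty strongly connected $I$. Its cluster complex is the extended nested complex.
\item Let $i\notin S$ or $i\in S^{\max}$, and put $U=S-\{i\}$. Then $\x_\s$ contains one of $X_i$ and $Y_{U\oplus i}$, and mutation of $t_\s$ replaces it by the other. The exchange Laurent polynomial is the right hand side of
\begin{equation}\label{E:XY}
X_i\,Y_{U\oplus i}=\frac{\sum_{j\notin Ui}P_U^{i,j}X_j+\sum_{j\in Ui}P_U^{i,j}A_j}{Y_{U\ominus i}}.
\end{equation}
\item Let $i\in S-S^{\max}$, and put $j=i^+$ and $U=S_j-\{i,j\}$. Then $S_i=U\oplus i$, and mutation of $t_\s$ replaces $Y_{U\oplus i}$ by $Y_{U\oplus j}$. The exchange Laurent polynomial is the right hand side of
\begin{equation}\label{E:YY}
Y_{U\oplus i}\,Y_{U\oplus j}=\frac{Y_{Uij}Y_U+P_U^{i,j}P_U^{j,i}}{Y_{U\ominus i}\,Y_{U\ominus j}}.
\end{equation}
\end{enumerate}
\end{theorem}

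\begin{example}\label{ex:first}
Let $\Gamma$ have edges $1\to2$, $2\to1$, $2\to3$ and $3\to1$. There are $12$ seeds. The cluster variables are $X_1,X_2,X_3,Y_1,Y_2,Y_3$ together with
$$Y_{12}=Y_1Y_2-1,\qquad Y_{123}=Y_1Y_2Y_3-Y_3-1.$$
\end{example}

\subsection{Exchange polynomials as relations modulo a prime}
Reading \eqref{E:initial} as a formula for $A_i$ places $R$ inside the polynomial ring $\Z[X_1,\ldots,X_n,Y_1,\ldots,Y_n]$. The proposed cluster variables are primes of this ring. The exchange polynomial of a variable $y$ then has an intrinsic description: it is the unique irreducible relation that the rest of the cluster satisfies modulo $y$. The mutation rule turns a relation modulo $y$ into another relation modulo $y$, so it must produce the correct polynomial. This argument, which is Theorem \ref{thm:criterion} below, replaces Sections 5.2--5.5 and 8 of \cite{LP2}.

From the theory of LP algebras we use only that mutation is well defined. No result of \cite{LP2} is assumed.

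\subsection{Earlier work}
The encoding of nested collections by sequences of vertices, and the determinantal identities of Section \ref{sec:Y}, come from \cite{LP2}; we include their proofs. The change of variables from $A_i$ to $Y_i$ appears in Glew and Pylyavskyy \cite[Section 2.2]{GP}. For cluster algebras, the study of cluster variables as primes of a factorial ring goes back at least to Geiss, Leclerc and Schr\"oer \cite{GLS}.

Three recent papers are closer. Daisey \cite{Dai} proved that all linear LP algebras are of finite type. He reduces the system \eqref{E:initial} modulo a cluster variable, which he shows to be prime in the upper algebra, and deduces that each non-initial cluster variable divides some $Y_I$. His argument rests on the Laurent phenomenon and the caterpillar lemmas of \cite{LP1}, and his theorem does not list the clusters. Fei \cite[Lemma 2.2]{Fei} obtains the exchange polynomials of a seed by contracting prime ideals of a factorial ring, under a hypothesis on a Jacobian. Finally, \cite{BC} contains a criterion of the same kind as Theorem \ref{thm:criterion}, which recovers a normalized LP algebra, and also its upper algebra, from proposed exchange relations.

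We therefore claim no priority for the principle behind Theorem \ref{thm:criterion}. Our contribution is to prove it directly from the mutation rule and to derive all of Theorem \ref{thm:main} from it.

\section{Background on Laurent phenomenon algebras}
\label{sec:background}
The definitions below are those of \cite{LP1}. In this section and in Section \ref{sec:proof}, $R$ is any unique factorization domain and $\FF$ is a field of rational functions in $n$ variables over $\Frac(R)$. For a set $\x$ of non-zero elements of $\FF$ we write $\LL(\x)=R[x^{\pm1}\mid x\in\x]$.

\subsection{Seeds}
A {\it seed} $t$ consists of a transcendence basis $\x$ of $\FF$ over $\Frac(R)$, called its {\it cluster}, and an {\it exchange polynomial} $F_x\in R[\x-x]$ for each $x\in\x$. In the polynomial ring $R[\x]$, each $F_x$ must be irreducible and divisible by no variable.

The {\it exchange Laurent polynomial} $\hat F_x$ is the quotient of $F_x$ by a monomial in $\x-x$, chosen so that for each $y\in\x-x$ and an indeterminate $z$,
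\begin{equation}\label{E:hat}
\hat F_x|_{y\leftarrow F_y/z}\ \text{ lies in }\LL(\x-y)[z^{\pm1}]\text{ and is not divisible there by }F_y.
\end{equation}
There is exactly one such monomial \cite[Lemma 2.3]{LP1}.

\subsection{Mutation}
The {\it mutation} $\mu_x(t)$ replaces $x$ by $x'=\hat F_x/x$, which is given the exchange polynomial $F_x$. For $y\in\x-x$, the new exchange polynomial of $y$ is defined as follows, up to a unit of $R$ that may be chosen freely. If $F_y$ does not involve $x$, it is kept. Otherwise $\hat F_x$ contains no negative power of $y$ \cite[Lemma 2.7]{LP1}, and one forms
\begin{equation}\label{E:G}
Z=\hat F_x|_{y\leftarrow0},\qquad G=F_y|_{x\leftarrow Z/x'}.
\end{equation}
One removes from $G$ all factors that it shares with $Z$, to their full powers, and multiplies by a Laurent monomial to obtain a polynomial divisible by no variable. The result $\mu_x(t)$ is again a seed \cite[Proposition 2.15]{LP1}.

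An {\it LP algebra} is given by a connected collection of seeds which contains, with each seed, a chosen mutation in every direction. As a ring it is generated over $R$ by the elements of the clusters, the {\it cluster variables}. The faces of its {\it cluster complex} are the subsets of clusters. It is {\it normalized} if no two distinct seeds agree up to multiplying variables and exchange polynomials by units of $R$.

\subsection{Recognizing seeds and mutations}

\begin{theorem}\label{thm:criterion}
Let $B$ be a unique factorization domain with $R\subset B\subset\FF$, and let $\XX$ be a set of pairwise non-associate primes of $B$. Let $\CC$ be a collection of subsets of $\XX$, each a transcendence basis of $\FF$ over $\Frac(R)$. Suppose that for every $\x\in\CC$:
\begin{enumerate}
\item[(C1)] $B\subset\LL(\x)$;
\item[(C2)] for each $x\in\x$ we are given $x'\in\XX-\x$ such that $\x^x:=(\x-x)\cup\{x'\}$ belongs to $\CC$ and $xx'\in\LL(\x-x)$.
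\end{enumerate}
Then each $\x\in\CC$ is the cluster of a seed $t_\x$, such that for all $x\in\x$:
\begin{enumerate}
\item[(a)] $\hat F_x=xx'$;
\item[(b)] $F_x$ generates the ideal $xB\cap R[\x-x]$ of $R[\x-x]$;
\item[(c)] $\mu_x(t_\x)=t_{\x^x}$, for a suitable choice of units.
\end{enumerate}
\end{theorem}

The proof takes about a page and is given in Section \ref{sec:proof}.

\section{Nested complexes}
A {\it word} is a sequence $w=w_1\cdots w_k$ of distinct vertices of $\Gamma$, possibly empty. Put $W_r=\{w_1,\ldots,w_r\}$ and
$$\s(w)=\{W_{r-1}\oplus w_r\mid 1\le r\le k\}.$$
A component of $W_r$ that avoids $w_r$ is a component of $W_{r-1}$. Hence $\s(w)$ is the set of all components of $W_1,\ldots,W_k$. Its $r$-th member is the first to contain $w_r$, and it lies inside every later member containing $w_r$. So $\s(w)$ has exactly $k$ members, and the $r$-th is the smallest one containing $w_r$.

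\begin{lemma}\label{lem:words}
The maximal nested collections are exactly the collections $\s(w)$. In particular, $i\mapsto S_i$ is a bijection $S\to\s$ whenever $\s$ is maximal.
\end{lemma}
\begin{proof}
Suppose that some members of $\s(w)$ have a strongly connected union. The latest of them is a component of a set $W_r$ containing this union, so it equals the union. Applied to two members that meet, this gives (N1). Given pairwise disjoint members, apply it to those lying in any one component of their union; this gives (N2). Thus $\s(w)$ is nested.

Now let $\s$ be nested with support $S$. List its members as $I_1,\ldots,I_m$ so that subsets precede supersets. The inclusion-maximal sets among $I_1,\ldots,I_a$ are disjoint by (N1), and $I_a$ is one of them. By (N2), $I_a$ is a component of $I_1\cup\cdots\cup I_a$. Therefore $\s\subset\s(w)$ for any ordering $w$ of $S$ that has all these unions as initial segments. If $\s$ is maximal, equality holds. In any case $|\s|\le|S|$, which shows that every $\s(w)$ is maximal.
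\end{proof}

From now on, when $u$ is a word, $U$ denotes its set of letters.

\begin{lemma}\label{lem:position}
Let $\s$ be a maximal nested collection and $i\in S$. If $i\in S^{\max}$, then $\s=\s(ui)$ for some word $u$. Otherwise $\s=\s(uijv)$ for some words $u,v$, where $j=i^+$ and $Uij=S_j$.
\end{lemma}
\begin{proof}
Let $S_{w_1},\ldots,S_{w_k}$ be any listing of $\s$ in which subsets precede supersets. Since $\ell\in S_{w_a}$ implies $S_\ell\subset S_{w_a}$, we have $S_{w_1}\cup\cdots\cup S_{w_a}=W_a$. So $\s=\s(w)$ by the previous proof. In the first case, list $S_i$ last. In the second, begin with the members contained in $S_j$, and end this part of the list with $S_i,S_j$. This is possible because no member lies strictly between these two.
\end{proof}

\section{Acyclic functions}
\label{sec:Y}
A directed cycle in $I$ stays inside one component, so a function on $I$ is acyclic exactly when its restrictions to the components are. Hence
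\begin{equation}\label{E:factor}
Y_I=\prod_{J\text{ a component of }I}Y_J,\qquad\text{and in particular}\qquad Y_{Ui}=Y_{U\oplus i}\,Y_{U\ominus i}.
\end{equation}

\subsection{Determinants}
Let $\Y$ be the diagonal matrix with entries $Y_1,\ldots,Y_n$ minus the adjacency matrix of $\Gamma$. Let $\Y_I$ be its submatrix with rows and columns in $I$.

\begin{lemma}\label{lem:det}
We have $\det\Y_I=Y_I$. For $i,j\in I$, the $(i,j)$ entry of the adjugate of $\Y_I$ is $P_I^{i,j}$.
\end{lemma}
\begin{proof}
In the expansion of the determinant over permutations, a directed cycle with $m$ edges contributes $(-1)^{m-1}(-1)^m=-1$. Thus
$$\det\Y_I=\sum_C(-1)^{|C|}\prod_{i\in I\text{ not on }C}Y_i,$$
summed over sets $C$ of vertex-disjoint directed cycles in $I$. The weights $X_j/X_i$ around a cycle multiply to $1$, so the product above is the total weight of the functions on $I$ containing all cycles of $C$. By inclusion-exclusion the sum is $Y_I$.

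The $(i,j)$ entry of the adjugate is the part of the expansion over permutations sending $j$ to $i$, with the matrix entry in position $(j,i)$ omitted. The cycle through $i$ is then a path $p$ from $i$ to $j$, closed up by $j\mapsto i$. If $p$ has $m$ edges, it contributes $(-1)^m(-1)^m=1$. The remaining vertices contribute $\det\Y_{I-p}=Y_{I-p}$.
\end{proof}

\subsection{Exchange relations}

\begin{lemma}\label{lem:exchange}
For $i\in I$ we have
\begin{equation}\label{E:cramer}
X_iY_I=\sum_{j\notin I}P_I^{i,j}X_j+\sum_{j\in I}P_I^{i,j}A_j,
\end{equation}
and for distinct $i,j\notin U$ we have
\begin{equation}\label{E:jacobi}
Y_{Ui}Y_{Uj}=Y_{Uij}Y_U+P_U^{i,j}P_U^{j,i}.
\end{equation}
Consequently the identities \eqref{E:XY} and \eqref{E:YY} hold in $\FF$.
\end{lemma}
\begin{proof}
By \eqref{E:initial}, the matrix $\Y_I$ sends the column $(X_k)_{k\in I}$ to the column with entries $A_k+\sum_{k\to j,\,j\notin I}X_j$. Multiply by row $i$ of the adjugate. Since $\sum_{k\in I,\,k\to j}P_I^{i,k}=P_I^{i,j}$ for $j\notin I$, we obtain \eqref{E:cramer}.

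Jacobi's identity says that the principal $2\times2$ minor of the adjugate of a square matrix $M$ at $\{i,j\}$ equals $\det M$ times the minor of $M$ with rows and columns $i,j$ deleted. For $M=\Y_{Uij}$ this is \eqref{E:jacobi}. The last claim follows from \eqref{E:factor}, taking $I=Ui$ in \eqref{E:cramer}.
\end{proof}

\subsection{Irreducibility}
Let
$$B=\Z[X_1,\ldots,X_n,Y_1,\ldots,Y_n]\subset\FF.$$
By \eqref{E:initial} we have $R\subset B$. So the $2n$ generators of $B$ generate the field $\FF$, which has transcendence degree $2n$ over $\Q$. Thus $B$ is a polynomial ring. Let $\XX$ consist of the $X_i$ and the $Y_I$ for non-empty strongly connected $I$.

The irreducibility in the next lemma is classical (see \cite{Sch}), and the test by second derivatives is a standard one for multiaffine polynomials (see for example \cite{AV}).

\begin{lemma}\label{lem:prime}
The elements of $\XX$ are pairwise non-associate primes of $B$.
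\end{lemma}
\begin{proof}
By Lemma \ref{lem:det}, $Y_I$ is a polynomial in the $Y_i$ with $i\in I$, of degree one in each, with top term $\prod_{i\in I}Y_i$. So no two elements of $\XX$ are associate. Moreover $\partial_iY_I=Y_{I-\{i\}}$ for $i\in I$, where $\partial_i=\partial/\partial Y_i$.

Suppose that $I$ is strongly connected and $Y_I=GH$ with $G,H$ non-units. The top term shows that neither factor is constant. So some $Y_i$ occurs only in $G$ and some $Y_j$ only in $H$. Then $\partial_iY_I\cdot\partial_jY_I=Y_I\cdot\partial_i\partial_jY_I$, and \eqref{E:jacobi} with $U=I-\{i,j\}$ gives $P_U^{i,j}P_U^{j,i}=0$. But $I$ contains paths in both directions between $i$ and $j$, so both factors are positive when all $A_k$ and $X_k$ are set to $1$. This is a contradiction.
\end{proof}

\section{Graph LP algebras}
\label{sec:main}

\subsection{Laurent expansions}
For a word $u$, let $\K_u=\Z[Y_I^{\pm1}\mid I\in\s(u)]\subset\FF$.

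\begin{lemma}\label{lem:laurent}
The ring $\K_u$ contains $Y_J$ for all $J\subset U$, and hence every $P_U^{i,j}$. The elements $Y_U$ and $Y_{U\ominus i}$, for $i\notin U$, are units of $\K_u$.
\end{lemma}
\begin{proof}
The components of $U\ominus i$ are components of $U$, and the latter belong to $\s(u)$. So the second claim follows from \eqref{E:factor}.

For the first, it suffices by Lemma \ref{lem:det} to show that $Y_k\in\K_u$ for $k\in U$. Assume this for $u$, and consider a word $ui$. By the same lemma,
$$Y_{Ui}-Y_i\,Y_U\in\Z[Y_k\mid k\in U]\subset\K_u\subset\K_{ui}.$$
Since $Y_{Ui}$ and $Y_U$ are units of $\K_{ui}$, we get $Y_i\in\K_{ui}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We apply Theorem \ref{thm:criterion} to the ring $B$ and the primes $\XX$ of Lemma \ref{lem:prime}, taking for $\CC$ the collection of all $\x_\s$.

\smallskip
\noindent{\bf Condition (C1).}
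Write $\s=\s(u)$, so that $S=U$ and $\K_u\subset\LL(\x_\s)$. For $i\in S$, Lemma \ref{lem:laurent} gives $Y_i\in\LL(\x_\s)$, and together with \eqref{E:cramer} for $I=S$ it gives $X_i\in\LL(\x_\s)$. For $i\notin S$, the element $X_i$ is a unit of $\LL(\x_\s)$, so $Y_i\in\LL(\x_\s)$ by \eqref{E:initial}. Thus $B\subset\LL(\x_\s)$. In particular the $n$ elements of $\x_\s$ generate $\FF$ over $\Frac(R)$, so they form a transcendence basis.

\smallskip
\noindent{\bf Condition (C2).}
Consider the following two kinds of pairs of words.
\begin{itemize}
\item The words $u$ and $ui$. Their clusters differ only in that one contains $X_i$ and the other $Y_{U\oplus i}$. They share the $Y_I$ for $I\in\s(u)$, and the $X_j$ for $j\notin Ui$.
\item The words $uijv$ and $ujiv$, where $Uij$ is strongly connected. Their clusters differ only in that one contains $Y_{U\oplus i}$ and the other $Y_{U\oplus j}$. The shared variables include $Y_{Uij}$ and the $Y_I$ for $I\in\s(u)$.
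\end{itemize}
The product of the two differing variables is given by \eqref{E:XY} in the first case and by \eqref{E:YY} in the second. By Lemma \ref{lem:laurent}, it is a Laurent polynomial in the shared variables. Every element of every $\x_\s$ is a differing variable in such a pair: use Lemma \ref{lem:words} for $X_i$ with $i\notin S$, and Lemma \ref{lem:position} for $Y_{S_i}$. So (C2) holds, with the partners named in parts (3) and (4).

\smallskip
Theorem \ref{thm:criterion} now provides seeds $t_\s$ with clusters $\x_\s$, closed under mutation and satisfying (3) and (4). By \eqref{E:initial} we have $t_\emptyset=t_\Gamma$, and $t_{\s(w)}$ is reached from $t_\emptyset$ by adding the letters of $w$ one at a time. So these seeds form an LP algebra. Distinct collections $\s$ give distinct clusters even up to units, by Lemma \ref{lem:prime}. Hence the algebra is normalized and (1) holds.

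Finally, subcollections of nested collections are nested, and every nested collection, for instance $\{I\}$ with $I$ strongly connected, lies in a maximal one with the same support. This gives (2). \qed

\begin{remark}
As a ring, $\A_\Gamma$ equals $B$. Condition (C1) is therefore the Laurent phenomenon for $\A_\Gamma$, obtained here as part of the proof.
\end{remark}

\begin{example}\label{ex:seed}
In Example \ref{ex:first}, the word $12$ gives the cluster $\{Y_1,Y_{12},X_3\}$. The exchange polynomials, and their prime factorizations in $B$, are
\begin{align*}
F_{Y_1}&=1+Y_{12}=Y_1\cdot Y_2,\\
F_{Y_{12}}&=A_1+(A_2+X_3)Y_1=Y_{12}\cdot X_2,\\
F_{X_3}&=A_1(1+Y_{12})+A_2Y_1+A_3Y_1Y_{12}=Y_1\cdot X_3\cdot Y_{123}.
\end{align*}
The extra prime in the last line is the denominator of $\hat F_{X_3}=F_{X_3}/Y_1$.
\end{example}

\section{Other coefficients}
\label{sec:coeff}
In \cite[Section 1.7]{LP2} it is suggested that edge weights do not affect the cluster complex. Our proof confirms this for weights that do not involve the $A_i$.

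\begin{theorem}
Let $D$ be a unique factorization domain, and give each edge $i\to j$ a non-zero weight $c_{ij}\in D$. Let $t_\Gamma$ have exchange polynomials $A_i+\sum_{i\to j}c_{ij}X_j$. Let $R$ be the polynomial ring $D[A_1,\ldots,A_n]$, or any localization of it over which $t_\Gamma$ is still a seed. Then Theorem \ref{thm:main} holds, provided that the contribution of each function to $Y_I$, and of each path to $P_U^{i,j}$, is multiplied by the weights of its edges.
\end{theorem}
\begin{proof}
First let $R=D[A_1,\ldots,A_n]$. In Sections \ref{sec:Y} and \ref{sec:main}, replace $\Z$ by $D$, $\Q$ by $\Frac(D)$, and the adjacency matrix by $(c_{ij})$. Each cycle or path in Lemma \ref{lem:det} acquires its weight as a factor. The only step needing a new argument is that $P_U^{i,j}\ne0$ in Lemma \ref{lem:prime}. The terms of top degree in the $Y_k$ come from the shortest paths $p$ from $i$ to $j$ in $Uij$, each of which gives a non-zero multiple of $\prod_{k\in U-p}Y_k$. A shortest path visits its vertices in order of distance from $i$, so it is determined by its vertex set. Hence these terms do not cancel.

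For a localization $T^{-1}R$, apply Theorem \ref{thm:criterion} to $T^{-1}B$. We need only check that no $x\in\XX$ divides an element of $T$. If one did, then by Theorem \ref{thm:criterion}(b) an exchange polynomial $F_x$ would divide that element, so it would lie in $R$ and become a unit in $T^{-1}R$. An exchange polynomial lying in $R$ survives every mutation up to a unit, so it occurs in $t_\Gamma$. Then $t_\Gamma$ would not be a seed over $T^{-1}R$.
\end{proof}

\begin{remark}
It is not enough that the $A_i$ be algebraically independent elements of an arbitrary coefficient ring. Take the $2$-cycle over $\Z[a,b,c]$, with $A_1=ab$ and $A_2=ac$. Then $X_2Y_{12}=a(b+cY_1)$ is reducible, so it is not an exchange Laurent polynomial.
\end{remark}

\section{Proof of Theorem \ref{thm:criterion}}
\label{sec:proof}
Let $\x\in\CC$. Since $R[\x]\subset B\subset\LL(\x)$, the ring $\LL(\x)$ is obtained from $B$ by inverting the primes in $\x$. Therefore
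\begin{equation}\label{E:local}
\text{each $y\in\XX-\x$ is prime in $\LL(\x)$, and $B\cap y\LL(\x)=yB$.}
\end{equation}

\subsection{The seeds}
Let $x\in\x$. By (C2) there is a unique Laurent monomial $m_x$ in $\x-x$ such that
\begin{equation}\label{E:F}
F_x:=m_x\,x\,x'
\end{equation}
lies in the polynomial ring $R[\x-x]$ and is divisible there by no variable. As $F_x\in B$, unique factorization in $B$ shows that $m_x$ has no negative exponent. In $\LL(\x)$ the element $F_x$ is an associate of $x'$, so it is prime by \eqref{E:local}. Being divisible by no variable, it is irreducible in $R[\x]$. Thus the $F_x$ define a seed $t_\x$.

In the neighboring ring $\LL(\x^x)$, the element $F_x$ is instead an associate of $x$. Applying \eqref{E:local} to $\x^x$ gives
\begin{equation}\label{E:key}
B\cap F_x\,\LL(\x^x)=xB.
\end{equation}

\subsection{Proof of (a)}
We check \eqref{E:hat} for $F_x/m_x=xx'$. Let $y\in\x-x$. For the indeterminate $z$ we may take the element $F_y/y=m_yy'$ of $\FF$. Then the substitution in \eqref{E:hat} leaves $xx'$ unchanged, and the ring in \eqref{E:hat} is $\LL(\x^y)$. This ring contains $xx'$ by (C1). Since $y$ is neither $x$ nor $x'$, we have $xx'\notin yB$. By \eqref{E:key} for $y$, the element $xx'$ is not divisible by $F_y$ in $\LL(\x^y)$.

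\subsection{Proof of (b)}
We have $F_x\in xB$ by \eqref{E:F}. Conversely, let $H\in xB\cap R[\x-x]$. By \eqref{E:key}, $F_x$ divides the product of $H$ and a monomial in the polynomial ring $R[\x^x]$. As $F_x$ is coprime to every variable of that ring, it divides $H$.

Thus, up to a unit of $R$, {\it $F_x$ is the only irreducible polynomial in $\x-x$ that lies in $xB$.}

\subsection{Proof of (c)}
By (a), the seed $\mu_x(t_\x)$ has cluster $\x^x$. We claim that for each $y\in\x^x$, the exchange polynomial of $y$ in $\mu_x(t_\x)$ lies in $yB$. This is immediate from \eqref{E:F} if $y=x'$, or if $F_y$ does not involve $x$.

Otherwise we work in the local ring $B_{(y)}$, where all elements of $\XX$ other than $y$ are units. In the notation of \eqref{E:G},
$$Z\equiv\hat F_x=xx'\pmod y.$$
Hence $Z$ is a unit and $Z/x'\equiv x$, so that
$$G\equiv F_y\equiv0\pmod y.$$
The new exchange polynomial differs from $G$ by factors of $Z$ and by a Laurent monomial in $\x^x-y$, all of which are units of $B_{(y)}$. So it lies in $B\cap yB_{(y)}=yB$, as claimed.

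The exchange polynomials of the seed $\mu_x(t_\x)$ are irreducible. By the claim and by (b) for $\x^x$, they agree with those of $t_{\x^x}$ up to units of $R$. For $y\ne x'$ the unit is ours to choose. For $y=x'$, comparing the two prime factorizations \eqref{E:F} shows that the partner of $x'$ in $\x^x$ is $x$, so the exchange polynomial of $x'$ in $t_{\x^x}$ is exactly $F_x$. This proves Theorem \ref{thm:criterion}. \qed

\begin{example}
Mutate the seed of Example \ref{ex:seed} at $x=X_3$, and take $y=Y_{12}$. Then $Z=(A_1+A_2Y_1)/Y_1$ and $G=(A_1+A_2Y_1)(1+Y_{123})/Y_{123}$. Cancellation leaves $1+Y_{123}$, which equals $Y_{12}\cdot Y_3$ in $B$ and so is indeed a multiple of $y$.
\end{example}

\end{document}
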